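\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\subl#1{\subsection{}\label{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\U}{\mathbf U}
\newcommand{\g}{\mathfrak g}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\sV}{\mathsf V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Characters of quantum loop modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

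\begin{abstract}
We determine the characters of the simple integrable modules of level zero with finite dimensional weight spaces over a quantum affine algebra of arbitrary type, for any $q$ which is not a root of unity. In the untwisted types we obtain the formula conjectured by Chari and Greenstein. In the twisted types that formula fails. The correct one involves the trace of a diagram automorphism on a simple module over the untwisted algebra, and we compute these traces as well.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about simple integrable modules with finite dimensional weight spaces over quantum affine algebras. For untwisted algebras they were classified by Chari and Greenstein~\cite{CG}, following the work~\cite{C,CP1} on affine Lie algebras. Apart from highest and lowest weight modules, they are the simple components of the loop modules $L(V)=V\otimes\C[t,t^{-1}]$, where $V$ is simple and finite dimensional. The number of components is the largest $m$ such that the Drinfeld polynomials of $V$ are polynomials in $u^m$.

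The classification does not say how large these components are. They are the eigenspaces of an operator of order $m$. In the classical untwisted case this operator permutes tensor factors, and the characters were found by Greenstein~\cite{G}. Wilson~\cite{W} treated non-integrable modules over affine $\mathfrak{sl}_2$. In the quantum case the operator is a product of $R$-matrices. Chari and Greenstein conjectured that the classical formula persists, and proved this for $\mathfrak{sl}_{n+1}$ and the polynomials $(1-u^m,1,\dots,1)$. Greenstein and Lamprou~\cite{GL} then constructed a path model, in all untwisted types, for the case when one polynomial is $1-u^m$ and the others are trivial. We know of no proof in general.

We prove the conjecture for all $V$, and we solve the same problem for the twisted algebras, where the answer is different. Our main result, Theorem~\ref{main}, is the classification in every affine type together with a formula for the weight multiplicities of every module of level zero. It is stated in Section~\ref{QL}, where we also adapt the arguments of~\cite{C,CG} to get the classification. The essential new point is the formula.

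Section~\ref{CH} contains its proof. We describe $V$ by a bilinear form given by iterated residues. Descriptions of this kind are due to Negu\c t~\cite{Ne}. Negu\c t and Wang~\cite{NW} used shuffle algebras to prove Hernandez's conjecture~\cite{H} comparing twisted and untwisted $q$-characters (see~\cite{FQ} for the classical types). That comparison concerns the character of $V$ itself, which is the term $d=1$ of our formula. To get the other terms we show that multiplying the structure functions of the form by units changes the trace of a symmetry only by an explicit sign (Lemma~\ref{gauge}). This lets us replace the product of $R$-matrices by a permutation.

In the untwisted types the formula involves, as conjectured, only the character of one finite dimensional simple module $W$. In the twisted types it also involves the trace of a diagram automorphism on $W$, which is computed in Section~\ref{TW}. For $A_{2l}^{(2)}$ this is an ordinary character with signs (Proposition~\ref{even}). In the other types it is given by an algorithm of Kazhdan--Lusztig type (Theorem~\ref{KL}), which is an equivariant version of Nakajima's~\cite{N2}. Letting a diagram automorphism act on perverse sheaves is an idea of Lusztig~\cite{L}. Folded $t$-characters and their canonical bases have been studied combinatorially in~\cite{FHR,JLO}.

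\section{Preliminaries}\label{P}

We work over $\C$, with $q\in\C^\times$ not a root of unity and a fixed choice of $q^{1/2}$. This covers the case of an indeterminate $q$ considered in~\cite{CG}, since the algebraic closure of $\C(q)$ is isomorphic to $\C$. We write $\N$ for the non-negative integers and $\mu_k$ for the group of $k$th roots of unity.

\subl{lie}
Let $\g$ be a finite dimensional simple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\varpi_i$, $i\in I$. Put $b_{ij}=(\alpha_i\,|\,\alpha_j)$, short roots having square length $2$, and $q_i=q^{b_{ii}/2}$. Fix a diagram automorphism $\sigma$ of order $r\in\{1,2,3\}$, a primitive $r$th root of unity $\omega$, and a set $\bar I$ of representatives of the $\sigma$-orbits in $I$. Let $P$ be the weight lattice of the fixed subalgebra $\g^\sigma$, and let $\bar\nu\in P$ denote the restriction of a weight $\nu$ of $\g$.

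Every affine Lie algebra is attached to such a pair $(\g,\sigma)$, and it is untwisted if $r=1$. We use the grading of the loop algebra whose degree zero part is $\g^\sigma$. An affine weight is written $\nu+n\delta+\ell\Lambda$, where $\nu\in P$, $(\Lambda\,|\,P)=0$ and $(\Lambda\,|\,\delta)=1$. We call $\ell$ its level. If $\alpha$ is a root of $\g^\sigma$ and $k\in r\Z$, then $\alpha+k\delta$ is a real root.

\subl{alg}
Let $\widehat\U$ be the corresponding quantum affine algebra, including the degree operator $D$. Let $\U$ be the quantum loop algebra, obtained by omitting $D$ and setting the central element equal to $1$. It is $\Z$-graded. When $r=1$ we also denote it by $\U_q(L\g)$. We recall the part of Drinfeld's presentation~\cite{Dr,Be,Da} that we need.

Let $X$ be the curve obtained from $I\times\C^\times$ by identifying $(i,z)$ with $(\sigma i,\omega z)$, and let $[i,z]$ be the class of $(i,z)$. The group $\C^\times$ acts by $c[i,z]=[i,cz]$. Set
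\begin{equation}\label{G}
g_{ij}(z)=\frac{z-q^{b_{ij}}}{q^{b_{ij}}z-1},\qquad
G([i,z],[j,z'])=\prod_{s=0}^{r-1}g_{i,\sigma^sj}\Big(\frac{z}{\omega^sz'}\Big).
\end{equation}
If $b_{ij}=0$ then $g_{ij}=1$. Otherwise $g_{ij}(1)=-1$, and the zero and the pole of $g_{ij}$ are $q^{\pm b_{ij}}$. In all cases
\begin{equation}\label{unit}
g_{ij}(z)g_{ij}(z^{-1})=1,\qquad g_{ij}(-1)=1,\qquad G(x,x')G(x',x)=1.
\end{equation}

The algebra $\U$ is generated by elements $x^\pm_{i,k}$, $\psi^\pm_{i,k}$ of degree $k$. Here $i\in\bar I$ and $k\in\Z$, with $k\in r\Z$ if $\sigma i=i$, and $\psi^\pm_{i,k}=0$ if $\pm k<0$. The element $x^\pm_{i,k}$ has weight $\pm\bar\alpha_i$, and $\psi^\pm_{i,0}=K_i^{\pm1}$, where $K_i$ acts in weight $\bar\nu$ by $q^{\sum_{s=0}^{r-1}(\alpha_{\sigma^si}|\nu)}$. The $\psi^\pm_{i,k}$ generate a commutative subalgebra $\U^0$, the $x^\pm_{i,k}$ generate subalgebras $\U^\pm$, and multiplication $\U^-\otimes\U^0\otimes\U^+\to\U$ is bijective.

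The functions which equal $z^k$ at $[i,z]$ and vanish on the other components of $X$ form a basis of the ring $\mathcal O(X)$ of regular functions. Sending them to $x^\pm_{i,k}$ defines linear maps $\phi\mapsto x^\pm[\phi]$. Put $\psi_i^\pm(z)=\sum_k\psi^\pm_{i,k}z^{-k}$. With a suitable normalization of the generators,
\begin{equation}\label{rel}
\begin{gathered}
\psi^\pm_i(z)\,x^-[\phi]=x^-\big[G([i,z],\cdot)\,\phi\big]\,\psi_i^\pm(z),\\
[x^+_{i,k},x^-_{j,l}]=\delta_{ij}(\psi^+_{i,k+l}-\psi^-_{i,k+l}),
\end{gathered}
\end{equation}
where $G$ is expanded in powers of $z^{\mp1}$.

\subl{mod}
All modules are weight modules of type $1$. A $\widehat\U$-module is \emph{admissible} if its weight spaces are finite dimensional, and \emph{integrable} if the Chevalley generators act locally nilpotently. The set of weights of an integrable module is stable under the affine Weyl group~\cite{L}. Hence the representation theory of $\U_q(\mathfrak{sl}_2)$ gives, for every real root $\gamma$,
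\begin{equation}\label{string}
\text{$\mu$ is a weight and $(\mu\,|\,\gamma)>0$}\quad\Longrightarrow\quad\text{$\mu-\gamma$ is a weight.}
\end{equation}

For a character $\Psi$ of $\U^0$ of weight $\lambda\in P$, let $V(\Psi)$ be the unique simple $\U$-module generated by a vector $v$ which is killed by all $x^+_{i,k}$ and on which $\U^0$ acts by $\Psi$. By~\cite{CP2,CP3} (see also~\cite{H}), it is finite dimensional if and only if the series $\psi_i^\pm(z)$ act on $v$ by the two expansions of
\begin{equation}\label{Psi}
\Psi([i,z])=q_i^{\deg\pi_i}\,\frac{\pi_i(q_i^{-1}/z)}{\pi_i(q_i/z)},
\end{equation}
where $\bpi=(\pi_i)_{i\in I}$ is a family of polynomials with $\pi_i(0)=1$ and $\pi_{\sigma i}(u)=\pi_i(\omega u)$. We then write $V(\bpi)$ for the module and regard $\Psi$ as a rational function on $X$.

\section{Quantum loop modules}\label{QL}

\subl{loop}
The loop module $L(V)=V\otimes\C[t,t^{-1}]$ of a $\U$-module $V$ is the $\widehat\U$-module of level zero in which $D$ acts on $V\otimes t^n$ by $q^n$, and $x(u\otimes t^n)=xu\otimes t^{n+k}$ for $x\in\U$ of degree $k$.

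We say that $V=V(\Psi)$ has \emph{period} $m>0$ if the set of degrees in which $\Psi$ is non-zero on $\U^0$ equals $m\Z$. For a non-trivial $V(\bpi)$ this set is a submonoid of $\Z$ with elements of both signs, hence a subgroup. Since $\Psi$ determines $\bpi$, the period is the largest $m$ such that all $\pi_i$ lie in $\C[u^m]$.

For $\xi\in\mu_m$, the automorphism of $\U$ which is multiplication by $\xi^k$ in degree $k$ preserves $\Psi$. So there is an operator $\eta_\xi$ on $V$ with $\eta_\xi(xv)=\xi^kxv$ for $x$ of degree $k$. Let $V^{(k)}$ be the subspace on which each $\eta_\xi$ acts by $\xi^k$, and put
$$
L^s(V)=\bigoplus_{n\in\Z}V^{(n-s)}\otimes t^n.
$$

\begin{lem}[cf.~\cite{CG}]
If $V=V(\Psi)$ has period $m$, then $L(V)=\bigoplus_{s=0}^{m-1}L^s(V)$, and $L^s(V)$ is a simple module generated by $v\otimes t^s$.
\end{lem}
\begin{proof}
Only simplicity needs proof. A non-zero submodule of $L^s(V)$ contains a weight vector. Applying a monomial in the $x^+_{i,k}$, we see that it contains $v\otimes t^n$ for some $n\equiv s\pmod m$. Applying $\U^0$, we get $v\otimes t^n$ for all such $n$. These vectors generate $L^s(V)$.
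\end{proof}

\subl{state}
Suppose that all $\pi_i$ lie in $\C[u^m]$, and put $\Gamma=\mu_m\mu_r$. Since $\Gamma\cap q^\Z=\{1\}$, we can choose a set $S$ of representatives of $\C^\times/\Gamma$ with $qS=S$. Let $\pi_i^0$ be the product of those factors $1-au$ of $\pi_i$ for which $a\in S$, taken with their multiplicities. Let $W$ be the simple module with Drinfeld polynomials $\bpi^0=(\pi^0_i)_{i\in I}$ over the \emph{untwisted} algebra $\U_q(L\g)$.

The automorphism $\sigma$ acts on $\U_q(L\g)$ by permuting the indices of the generators. If $r$ divides $m$, then $\pi^0_{\sigma i}=\pi_i^0$, so $\sigma$ acts on $W$ by $\sigma(xv)=\sigma(x)v$. Set
$$
\chi=\sum_\nu\dim W_\nu\,e^{\bar\nu},\qquad
\chi^\sigma=\sum_{\sigma\nu=\nu}\tr(\sigma\,|\,W_\nu)\,e^{\bar\nu}.
$$
For a divisor $d$ of $m$, put $d'=d/\gcd(d,r)$. Let $\chi_d=\chi^\sigma$ if $r$ divides $d$, and $\chi_d=\chi$ otherwise. Given $f=\sum f_\nu e^\nu$, write $f^{[k]}=\sum f_\nu e^{k\nu}$. Finally, let $\varphi_k(d)$ be the sum of the $k$th powers of the primitive $d$th roots of unity. By H\"older's formula for Ramanujan sums, this is the modified Euler function of~\cite{G,CG}.

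We can now state our main result.

\begin{thm}\label{main}
Let $\widehat\U$ be a quantum affine algebra of any type.
\begin{enumerate}
\item[(i)] A simple admissible integrable $\widehat\U$-module of dimension greater than one is a highest weight module, a lowest weight module, or isomorphic to $L^s(V(\bpi))$ for some non-trivial $\bpi$ and some $s$.
\item[(ii)] If $V(\bpi)$ has period $m$, then for all $n,s\in\Z$
$$
\sum_{\nu\in P}\dim L^s(V(\bpi))_{\nu+n\delta}\;e^\nu
=\frac1m\sum_{d\mid m}\varphi_{n-s}(d)\,\big(\chi_d^{[d']}\big)^{m'/d'}.
$$
\end{enumerate}
\end{thm}

For $r=1$ we have $\pi_i(u)=\prod_{\xi\in\mu_m}\pi^0_i(\xi u)$, and we obtain the conjecture of~\cite{CG}.

\begin{cor}
Let $r=1$ and put $\pi_i^{1/d}(u)=\prod_{\xi\in\mu_{m/d}}\pi_i^0(\xi u)$. Then
\begin{align*}
\dim L^s(V(\bpi))_{\nu+n\delta}
&=\frac1m\sum_{d\mid m}\varphi_{n-s}(d)\dim\big(V(\bpi^0)^{\otimes m/d}\big)_{\nu/d}\\
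&=\frac1m\sum_{d\mid m}\varphi_{n-s}(d)\dim V(\bpi^{1/d})_{\nu/d}.
\end{align*}
\end{cor}

\begin{rem}
The conjecture must be read with a suitable choice of $\bpi^0$, such as ours. For $\g=\mathfrak{sl}_2$ and $\pi=(1-u^2)(1-q^4u^2)$ we may take $\pi^0=(1-u)(1-q^2u)$, so that $\dim W=3$ and $\dim V(\pi)=9$. The polynomial $p=(1-u)(1+q^2u)$ also satisfies $\pi(u)=p(u)p(-u)$, but $\dim V(p)=4$.
\end{rem}

\subl{class}
We prove part (i) here. Part (ii) and the corollary are proved in~\ref{end}.

Let $M$ be as in (i), of level $\ell$. Twisting by the Chevalley involution, we may assume $\ell\ge0$. Let $M[n]$ be the eigenspace of $D$ with eigenvalue $q^n$. It is an integrable module with finite dimensional weight spaces over the quantum group of $\g^\sigma$. Each of its simple summands has a weight which is zero or minuscule, so $M[n]$ is finite dimensional.

Let $\nu\ne0$ be a weight of $M[n]$, where $n\ge0$ or $\ell=0$. Choose a root $\alpha$ of $\g^\sigma$ with $(\nu\,|\,\alpha)>0$, and $k\in r\Z$ with $0\le n-k<r$. Then $k\ell\ge0$, and~\eqref{string} with $\gamma=\alpha+k\delta$ shows that $\nu-\alpha$ is a weight of $M[0]\oplus\dots\oplus M[r-1]$. Hence only finitely many $\nu$ occur in these spaces $M[n]$.

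Suppose that $\ell>0$. The set of $\nu$ which occur in $M[n]$ for arbitrarily large $n$ is finite. It is stable under addition of any root $\alpha$ of $\g^\sigma$, by~\eqref{string} with $\gamma=-\alpha+k\delta$, $k\in r\Z$ and $k\ell>(\nu\,|\,\alpha)$. So it is empty, and there is a largest $n$ with $M[n]\neq0$. A vector of maximal weight in this $M[n]$ is a highest weight vector of $M$.

Suppose that $\ell=0$. If only $\nu=0$ occurs, then the $x^\pm_{i,k}$ act by zero and~\eqref{rel} gives $\dim M=1$. So a weight $\lambda\in P$ of maximal height among those occurring is non-zero. The space $T=\bigoplus_nM_{\lambda+n\delta}$ is killed by all $x^+_{i,k}$. It is infinite dimensional, because the translations in the affine Weyl group preserve the set of weights. By the triangular decomposition, every non-zero homogeneous vector generates $T$ over $\U^0$. Thus $T$ is, up to a shift, a graded quotient of $\U^0$ in which all non-zero homogeneous elements are invertible. Its components are finite dimensional, so this quotient is $\C[t^m,t^{-m}]$ for some $m>0$.

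Setting $t=1$ gives a character $\Psi$ such that $V(\Psi)$ has period $m$. For a suitable $s$, both $M$ and $L^s(V(\Psi))$ are the unique simple quotient of the module induced from $T$, so they are isomorphic. Finally, $\dim V(\Psi)=\sum_{n=0}^{m-1}\dim M[n]<\infty$. \qed

\section{Characters of quantum loop modules}\label{CH}

In this section we compute the traces of the operators $\eta_\xi$. The letter $t$ no longer denotes the loop variable.

\subl{local}
We shall need to vary the functions $\Psi$ and $G$, so we begin with an abstract setting.

\begin{defn}
A \emph{local datum} $(Y,\Psi,G)$ consists of a set $Y$ and non-zero Laurent series $\Psi_y(t),G_{yy'}(t)\in\C((t))$, $y,y'\in Y$, such that $G_{yy'}(t)G_{y'y}(-t)=1$. A \emph{symmetry} is a permutation $\tau$ of $Y$ of finite order with $\Psi_{\tau y}=\Psi_y$ and $G_{\tau y,\tau y'}=G_{yy'}$.
\end{defn}

For $x=(y,t)$ and $x'=(y',t')$ we write $\Psi(x)=\Psi_y(t)$ and $G(x,x')=G_{yy'}(t-t')$, and similarly for other families of series. A \emph{unit} is an invertible element of $\C[[t]]$.

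A \emph{divisor} is a finitely supported function $\Delta:Y\to\N$. Let $n=\sum_y\Delta(y)$. Let $F_\Delta$ be the direct sum of copies of $\C[[t_1,\dots,t_n]]$ indexed by the words $(y_1,\dots,y_n)$ in which each $y$ occurs $\Delta(y)$ times. We view its elements as functions of $x_k=(y_k,t_k)$. For $\phi,\phi'\in F_\Delta$ consider
\begin{equation}\label{Omega}
\sum_{w\in S_n}\phi(x_1,\dots,x_n)\,\phi'(x_{w^{-1}(1)},\dots,x_{w^{-1}(n)})
\prod_k\Psi(x_k)\prod_{\substack{k<l\\ w(k)<w(l)}}G(x_l,x_k),
\end{equation}
where $G(x_l,x_k)$ is expanded in non-negative powers of $t_k$. For each word this is an element of $\C((t_n))\cdots((t_1))$. Let $B(\phi,\phi')$ be the sum over all words of the coefficients of $(t_1\cdots t_n)^{-1}$, and put
$$
\sV_\Delta=F_\Delta/\{\phi: B(\phi,F_\Delta)=0\}.
$$
The total degrees of the terms of $\Psi(x_k)$ and $G(x_l,x_k)$ are bounded below. Hence $B(\phi,\phi')=0$ if $\phi$ or $\phi'$ vanishes to sufficiently high order, and $\sV_\Delta$ is finite dimensional. A symmetry acts by $\phi\mapsto\phi\circ\tau^{-1}$ and induces maps $\tau:\sV_\Delta\to\sV_{\tau\Delta}$.

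\begin{lem}
A word contributes nothing to $B$ if, for some $l$, the series $\Psi_{y_l}$ and $G_{y_ly_k}$, $k<l$, have no poles. In particular, suppose that $Y'\subset Y$ and that $\Psi_y$ and $G_{yy'}$ have no poles for $y\notin Y'$, $y'\in Y'$. Then $\sV_\Delta=0$ unless $\Delta$ is supported on $Y'$.
\end{lem}
\begin{proof}
No negative power of $t_l$ occurs in~\eqref{Omega}. For the second assertion take the first letter outside $Y'$.
\end{proof}

\subl{res}
We attach to $V(\bpi)$ the local datum with $Y=X$, $\Psi_y(t)=\Psi(e^ty)$ and $G_{yy'}(t)=G(e^ty,y')$. Put $\wt[i,z]=\bar\alpha_i$ and extend $\wt$ additively to divisors. Let $\lambda$ be the weight of $v$.

\begin{prop}
There is a linear isomorphism $V(\bpi)\cong\bigoplus_\Delta\sV_\Delta$ under which $\sV_\Delta$ has weight $\lambda-\wt\Delta$ and $\eta_\xi$ is induced by the symmetry $y\mapsto\xi^{-1}y$. For the untwisted module $W$ of~\ref{state}, the operator $\sigma$ is induced by $(i,z)\mapsto(\sigma i,z)$.
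\end{prop}
\begin{proof}
Define linear maps on $\mathcal O(X^n)=\mathcal O(X)^{\otimes n}$ by
$$
f(\phi_1\otimes\dots\otimes\phi_n)=x^-[\phi_n]\cdots x^-[\phi_1],\qquad
e(\phi_1\otimes\dots\otimes\phi_n)=x^+[\phi_1]\cdots x^+[\phi_n],
$$
and write $e(\phi')f(\phi)v=b(\phi,\phi')v$. Let $V_n$ be the sum of the weight spaces $V(\bpi)_{\lambda-\beta}$ with $\beta$ of height $n$. Since $V(\bpi)$ is simple, $\phi\mapsto f(\phi)v$ identifies $V_n$ with the quotient of $\mathcal O(X^n)$ by the left kernel of $b$.

Let $C(R)$ be the oriented boundary of the region $R^{-1}\le|z|\le R$ in $X$. All integrals are taken against $dz/(2\pi\sqrt{-1}\,z)$. Divide $x^+_{i,k}$ by $r$ when $\sigma i=i$, and fix $1\ll R_1\ll\dots\ll R_n$. By~\eqref{rel}, for $\phi'_n\in\mathcal O(X)$ we have $x^+[\phi'_n]f(\phi)v=\sum_{l=1}^nf(\phi^{(l)})v$. Here $\phi^{(l)}$ is the regular function of the $x_k$, $k\neq l$, given for $x_k\in C(R_k)$ by
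$$
\phi^{(l)}=\int_{x_l\in C(R_l)}\phi(x_1,\dots,x_n)\,\phi'_n(x_l)\,\Psi(x_l)\prod_{k<l}G(x_l,x_k).
$$
By induction on $n$, $b(\phi,\phi')$ is the integral of the rational function~\eqref{Omega} over $C(R_1)\times\dots\times C(R_n)$. The term $\phi^{(l)}$ accounts for the permutations with $w(l)=n$.

Let $Z_1$ be the set of poles of $\Psi$. Let $Z_{k+1}$ be the union of $Z_k$ and the poles of the functions $G(\cdot,y)$, $y\in Z_k$. Fix $0<\epsilon_1\ll\dots\ll\epsilon_n\ll1$. For $k=1,\dots,n$ in turn, replace $C(R_k)$ by the circles $x_k=e^{t_k}y_k$, $|t_k|=\epsilon_k$, $y_k\in Z_k$. This does not change the integral. Indeed, the only poles in $x_k$ inside $C(R_k)$ are those of $\Psi(x_k)$ and of $G(x_k,x_j)$, $j<k$, and the circles enclose them.

On the new contour the expansions prescribed in~\ref{local} converge. By Lemma~\ref{local}, words outside $Z_1\times\dots\times Z_n$ do not contribute to $B$. Hence $b(\phi,\phi')$ is the sum over $\Delta$ of the values of $B$ on the Taylor expansions of $\phi$ and $\phi'$.

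Both $b$ and $B$ therefore come from the same form on the space of jets of sufficiently high order at the finite set $Z_n^n$. Both $\mathcal O(X^n)$ and $\bigoplus F_\Delta$ map onto this space. This gives $V_n\cong\bigoplus\sV_\Delta$, where the sums are over divisors of degree $n$. The remaining assertions hold because $\eta_\xi$ and $\sigma$ act on $f(\phi)v$ by the corresponding substitutions in $\phi$.
\end{proof}

\subl{prod}
\begin{lem}
Suppose that $Y=\coprod_aY_a$ and that $G_{yy'}=1$ whenever $y,y'$ lie in different pieces. Let $\Delta_a$ be the part of $\Delta$ supported on $Y_a$. Then $\sV_\Delta\cong\bigotimes_a\sV_{\Delta_a}$. A symmetry $\tau$ which permutes the pieces acts by the maps $\tau:\sV_{\Delta_a}\to\sV_{\tau\Delta_a}$ followed by the permutation of factors.
\end{lem}
\begin{proof}
Splitting a word into its subwords in the pieces $Y_a$ gives a surjection from $F_\Delta$ to the completed tensor product of the $F_{\Delta_a}$, compatible with $\tau$. The permutations taking one word to another correspond bijectively to families of permutations taking subwords to subwords. The corresponding term of~\eqref{Omega} has no factor $G$ linking different pieces. So $B$ is the pull-back of the tensor product of the forms on the $F_{\Delta_a}$.
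\end{proof}

In particular, suppose that $\tau\Delta=\Delta$. Then $\tr(\tau\,|\,\sV_\Delta)$ is a product over the cycles of $\tau$ on the set of pieces, and a cycle of length $k$ through $Y_a$ contributes $\tr(\tau^k\,|\,\sV_{\Delta_a})$.

\subl{gauge}
The next lemma is the main step.

\begin{lem}
Let $(Y,\Psi,G)$ and $(Y,\Psi',G')$ be local data with a common symmetry $\tau$. Suppose that all $\Psi'_y/\Psi_y$ and $H_{yy'}=G'_{yy'}/G_{yy'}$ are units, and that $H_{yy}(0)=1$ for all $y$. If $\tau\Delta=\Delta$, then
$$
\tr(\tau\,|\,\sV'_\Delta)=\varepsilon\,\tr(\tau\,|\,\sV_\Delta),\qquad
\varepsilon=\prod_{\{y,y'\}}H_{yy'}(0)^{\Delta(y)}.
$$
The product is over the two-element sets whose elements are interchanged by a power of $\tau$. For these, $H_{yy'}(0)=H_{y'y}(0)=\pm1$.
\end{lem}
\begin{proof}
We may replace $Y$ by the support of $\Delta$, and we order it totally. Put $u_{yy'}=H_{yy'}$ for $y>y'$ and $u_{yy'}=1$ for $y<y'$. Let $u_{yy}$ be the square root of $H_{yy}$ with constant term $1$. Since $H(x,x')H(x',x)=1$, we have
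$$
H(x,x')=u(x,x')/u(x',x).
$$
Define invertible elements of the ring $F_\Delta$ by
$$
\Phi=\prod_{k<l}u(x_l,x_k),\qquad
\Phi'=\prod_k\frac{\Psi'(x_k)}{\Psi(x_k)}\prod_{k<l}u(x_k,x_l)^{-1}.
$$
Substitute $\Phi\phi$ and $\Phi'\phi'$ in~\eqref{Omega}. A pair $k<l$ acquires the factor $H(x_l,x_k)$ if $w(k)<w(l)$, and the factor $1$ otherwise. Hence $B'(\phi,\phi')=B(\Phi\phi,\Phi'\phi')$, and multiplication by $\Phi$ is an isomorphism $\sV'_\Delta\to\sV_\Delta$. It transforms $\tau$ into $\Theta\tau$, where
$$
\Theta=\Phi/\tau(\Phi)=\prod_{k<l}\theta(x_l,x_k),\qquad
\theta_{yy'}=u_{yy'}/u_{\tau^{-1}y,\tau^{-1}y'}.
$$
As $H$ is $\tau$-invariant, $\theta(x,x')=\theta(x',x)$. So $\Theta$ is symmetric in $x_1,\dots,x_n$.

A symmetric function can be moved from one argument of $B$ to the other, so it acts on $\sV_\Delta$. Those with zero constant term form a $\tau$-stable ideal of the ring of symmetric functions, a power of which acts by zero. Thus $(\Theta-\Theta(0))\tau$ is nilpotent on $\sV_\Delta$, and $\tr(\Theta\tau)=\Theta(0)\tr\tau$.

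Since $\theta_{yy}(0)=1$, the constant $\Theta(0)$ is the product of $\theta_{yy'}(0)^{\Delta(y)\Delta(y')}$ over all two-element sets. The exponent is constant on a $\tau$-orbit of such sets. Over an orbit of length $k$, the product of the $\theta_{yy'}(0)$ telescopes to $u_{yy'}(0)/u_{\tau^{-k}y,\tau^{-k}y'}(0)$. This equals $1$ if $\tau^k$ fixes $y$ and $y'$, and $H_{yy'}(0)$ if it interchanges them.

In the latter case $H_{yy'}(0)=H_{y'y}(0)=H_{yy'}(0)^{-1}$, and the exponent is $\Delta(y)^2\equiv\Delta(y)\pmod 2$. Thus $\Theta(0)=\varepsilon$, where in the product defining $\varepsilon$ one set $\{y,y'\}$ is taken from each $\tau$-orbit. This is how that product is to be understood throughout.
\end{proof}

\subl{trace}
We return to the notation of~\ref{state}. In the next statement $m$ need not be maximal.

\begin{prop}
Suppose that all $\pi_i$ lie in $\C[u^m]$, and let $\xi\in\mu_m$ have order $d$. Then
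$$
\sum_\nu\tr(\eta_\xi\,|\,V(\bpi)_\nu)\,e^\nu=\big(\chi_d^{[d']}\big)^{m'/d'}.
$$
\end{prop}
\begin{proof}
By Proposition~\ref{res} we must compute the trace of the symmetry $\tau:y\mapsto\xi^{-1}y$. The set $X_\gamma=\{[i,\gamma a]:i\in I,\ a\in S\}$ depends only on the class of $\gamma$ in $\Gamma/\mu_r$. These $m'$ pieces partition $X$, the group $\mu_m$ permutes them transitively, and $X_1$ is identified with $I\times S$.

For $y=[i,z]$ and $y'=[j,z']$, define $G'_{yy'}$ by keeping in the product~\eqref{G} only the factor, if any, for which $z$ and $\omega^sz'$ lie in the same set $\gamma S$, $\gamma\in\Gamma$. Then $(X,\Psi,G')$ is a $\mu_m$-invariant local datum, and $G'=1$ between different pieces. For the discarded factors $z/\omega^sz'\notin q^\Z$, so they are units.

We claim that passing from $G$ to $G'$ does not change the traces of $\tau$. By Lemma~\ref{gauge} it suffices to show that the discarded factors have product $1$ at $t=0$ when $y=[i,z]$ and $y'=cy$, where $c\in\mu_m$ and $c^2y=y$. This includes the case $c=1$. The product is
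$$
\prod_{s\,:\,\omega^sc\neq1}g_{i,\sigma^si}\big((\omega^sc)^{-1}\big).
$$
The condition $c^2y=y$ means that $c^2=\omega^k$ and $\sigma^ki=i$ for some $k$. The involution $s\mapsto-s-k$ of $\Z/r\Z$ inverts $\omega^sc$ and preserves $b_{i,\sigma^si}$. By~\eqref{unit}, the factors that it interchanges cancel. A factor that it fixes has $\omega^sc=-1$, and equals $1$ by~\eqref{unit}. This proves the claim.

On the set of pieces $\tau$ has $m'/d'$ cycles, each of length $d'$. Every piece is carried to $X_1$ by an element of $\mu_m$, which commutes with $\tau$ and preserves $\wt$. By~\ref{prod}, the sum in the proposition equals
\begin{equation}\label{half}
e^\lambda\big(T^{[d']}\big)^{m'/d'},\qquad
T=\sum_\Delta\tr(\tau^{d'}\,|\,\sV'_\Delta)\,e^{-\wt\Delta},
\end{equation}
where $\Delta$ runs over the $\tau^{d'}$-invariant divisors on $X_1=I\times S$. If $r$ does not divide $d$, then $\tau^{d'}=1$. If it does, then $\tau^{d'}(i,a)=(\sigma^{\pm1}i,a)$.

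Now consider the local datum of $W$. By Lemma~\ref{local}, only divisors on $I\times S$ contribute to $W$. On this set the function $G$ of $W$ is $G'$. The function $\Psi$ of $W$ differs from that of $V(\bpi)$ by units, by~\eqref{Psi} and $qS=S$. So Lemma~\ref{gauge}, with $H=1$, and Proposition~\ref{res} give $T=e^{-\overline{\lambda^0}}\chi_d$, where $\lambda^0$ is the highest weight of $W$.

Here we used that $\sigma$ and $\sigma^{-1}$ have the same trace on $W_\nu$. This needs proof only for $r=3$. In that case the full group $S_3$ of diagram automorphisms fixes $\bpi^0$ and $\nu$, so it acts on $W_\nu$ and conjugates $\sigma$ to $\sigma^{-1}$.

Finally, counting roots in the sets $\gamma S$ gives $\deg\pi_i=m'\sum_{s=0}^{r-1}\deg\pi^0_{\sigma^si}$. Hence $\lambda=m'\overline{\lambda^0}$, and the proposition follows from~\eqref{half}.
\end{proof}

\subl{end}
We complete the proof of Theorem~\ref{main}. For $V=V(\bpi)$, the definition of $L^s(V)$ gives
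$$
\dim L^s(V)_{\nu+n\delta}=\dim V^{(n-s)}_\nu=\frac1m\sum_{\xi\in\mu_m}\xi^{s-n}\tr(\eta_\xi\,|\,V_\nu).
$$
Group the terms by the order $d$ of $\xi$ and apply Proposition~\ref{trace}. Since $\varphi_{-k}(d)=\varphi_k(d)$, we obtain (ii).

For $r=1$ this is the first equality of Corollary~\ref{state}. For the second, enlarge $S$ to a $q$-stable set of representatives of $\C^\times/\mu_{m/d}$. Proposition~\ref{trace}, applied to $\bpi^{1/d}$ with $m/d$ in place of $m$ and $\xi=1$, gives $\ch V(\bpi^{1/d})=\chi^{m/d}$. \qed

\begin{rem}
Up to~\eqref{half} we used only that $\Psi$ is a $\mu_m$-invariant rational function, regular and non-zero at $0$ and $\infty$. So for $r=1$ and any such $\Psi$ of period $m$, Theorem~\ref{main}(ii) holds for $V(\Psi)$, with $\chi$ the $m$th root of $\ch V(\Psi)$ having leading term $e^{\lambda/m}$. These modules need not be integrable. This is a quantum counterpart of~\cite{W} for arbitrary $\g$.
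\end{rem}

\section{Traces of diagram automorphisms}\label{TW}

In this section $r>1$, so $\g$ is simply laced, and all modules are over $\U_q(L\g)$. The character $\chi$ is given by Nakajima's algorithm~\cite{N2}. To make Theorem~\ref{main} effective it remains to compute
$$
\ch^\sigma W=\sum_{\sigma\nu=\nu}\tr(\sigma\,|\,W_\nu)\,e^\nu
$$
for a simple module $W=V(\bpi^0)$ with $\pi^0_{\sigma i}=\pi^0_i$.

\subl{even}
Let $\g$ be of type $A_{2l}$, so that $I=\{1,\dots,2l\}$ and $\sigma i=2l+1-i$. Choose $S'$ with $\C^\times=S'\sqcup qS'$. Let $\pi_i^+$ be the product of the factors $1-au$ of $\pi_i^0$ with $a\in q^iS'$. Let $W^+=V(\bpi^+)$, with highest weight $\lambda^+$.

\begin{prop}
Writing $\beta=\sum_i\beta_i\alpha_i$, we have
$$
\ch^\sigma W=\sum_\beta(-1)^{\beta_l+\beta_{l+1}}\dim W^+_{\lambda^+-\beta}\;e^{(1+\sigma)(\lambda^+-\beta)}.
$$
\end{prop}
\begin{proof}
Let $Y_+=\{(i,z):z\in q^{i+1}S'\}$ and let $Y_-$ be its complement. These sets are interchanged by $\sigma$. If $b_{ij}\neq0$ then $b_{ij}\equiv i-j\pmod2$, so the series $G_{yy'}$ linking $Y_+$ and $Y_-$ are units. Replace them by $1$.

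The sets in Lemma~\ref{gauge} are $\{(i,z),(\sigma i,z)\}$. Each is fixed by $\sigma$ and has one point in $Y_+$. Its sign is $g_{i,\sigma i}(1)$, which is $-1$ for $i\in\{l,l+1\}$ and $1$ otherwise. So by~\ref{prod}, for a divisor $\Delta$ on $Y_+$ of weight $\beta$,
$$
\tr(\sigma\,|\,\sV_{\Delta+\sigma\Delta})=(-1)^{\beta_l+\beta_{l+1}}\dim\sV_\Delta.
$$
Only divisors on $Y_+$ contribute to $W^+$, by Lemma~\ref{local}. On $Y_+$ the data of $W$ and $W^+$ differ only by units in $\Psi$. Hence these dimensions add up to $\dim W^+_{\lambda^+-\beta}$. Finally, the highest weight of $W$ is $(1+\sigma)\lambda^+$.
\end{proof}

For example, take the type $A_2^{(2)}$ and $\pi_1=\pi_2=1-u^2$. With $\alpha=\bar\alpha_1$ we find $\chi=(e^\alpha+1+e^{-\alpha})^2$ and $\chi^\sigma=e^{2\alpha}-1+e^{-2\alpha}$. The eigenspaces of $D$ in $L^s(V(\bpi))$ have dimensions $5$ and $4$ alternately. The untwisted formula would give $6$ and $3$.

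\subl{algo}
From now on $\g$ is not of type $A_{2l}$, so no edge joins two vertices of one $\sigma$-orbit. Apply Lemmas~\ref{gauge} and~\ref{prod} to the $\sigma$-stable pieces $I\times aq^\Z$, $a\in\C^\times/q^\Z$. Points interchanged by a power of $\sigma$ lie in the same piece, so no sign appears. As in~\ref{even}, $\ch^\sigma W$ is then the product of the $\ch^\sigma$ of the simple modules attached to the parts of $\bpi^0$ in the cosets $aq^\Z$. Rescaling $u$, we are reduced to the coset $q^\Z$.

Let $\mathcal N$ be the set of finitely supported functions $I\times\Z\to\N$, ordered pointwise, and let $\mathcal N^\sigma$ be the subset of $\sigma$-invariant ones. We call $n$ the degree of $(i,n)$, and write $j\sim i$ for adjacent vertices. Put
\begin{gather*}
(C\bv)_{i,n}=\bv_{i,n-1}+\bv_{i,n+1}-\sum_{j\sim i}\bv_{j,n},\\
d(\bv,\bw;\bv',\bw')=\sum_{i,n}\big(\bv_{i,n+1}(\bw'-C\bv')_{i,n}+\bw_{i,n+1}\bv'_{i,n}\big).
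\end{gather*}
For $\bw\in\mathcal N$, let $V(\bw)$ be the simple module with $\pi_i=\prod_n(1-q^nu)^{\bw_{i,n}}$. It is the direct sum of generalized eigenspaces $V(\bw)_\bv$ of $\U^0$, $\bv\in\mathcal N$. The eigenvalue on $V(\bw)_\bv$ is obtained from~\eqref{Psi} by replacing $\bw$ with $\bw-C\bv$ (cf.~\cite{N2}).

We introduce polynomials $P_{\bv,\bw}\in\C[t]$ and $a_{\bv,\bw},Z_{\bv,\bw}\in\C[t^{\pm1}]$, the last only when $\bw-C\bv\ge0$. In the following rules all indices lie in $\mathcal N^\sigma$. For an orbit $O\subset I$, let $\bv_{O,n}$ be the common value of the $\bv_{i,n}$, $i\in O$. We use commuting variables $\mathsf x_{O,n}$ and put $\mathsf x^\bv=\prod\mathsf x_{O,n}^{\bv_{O,n}}$. Let $\binom Nk_t$ be the Gaussian polynomial which counts partitions in a $k\times(N-k)$ box by size.

\begin{enumerate}
\item[(a)] $P_{0,\bw}=1$. For each orbit $O$, the sum $\sum_\bv P_{\bv,\bw}\mathsf x^\bv$ is a $\C[t]$-linear combination of the elements
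$$
E_O(\bu)=\mathsf x^\bu\prod_n\sum_{k\ge0}\binom{(\bw-C\bu)_{O,n}}{k}_{t^{2|O|}}\mathsf x_{O,n+1}^k,
$$
where $\bu$ satisfies $(\bw-C\bu)_{O,n}\ge0$ for all $n$.
\item[(b)] If $\bw=\bw'+\bw''$ and all degrees occurring in $\bw'$ are smaller than those occurring in $\bw''$, then
$$
P_{\bv,\bw}=\sum_{\bv'+\bv''=\bv}t^{2d(\bv',\bw';\bv'',\bw'')}P_{\bv',\bw'}P_{\bv'',\bw''}.
$$
\item[(c)] $a_{\bv,\bw}(t)=a_{\bv,\bw}(t^{-1})$, $Z_{0,\bw}=1$, $Z_{\bu,\bw}\in t^{-1}\C[t^{-1}]$ for $\bu\ne0$, and
$$
t^{-d(\bv,\bw;\bv,\bw)}P_{\bv,\bw}=\sum_{\bu\le\bv,\ \bw-C\bu\ge0}Z_{\bu,\bw}\;a_{\bv-\bu,\,\bw-C\bu}.
$$
\end{enumerate}

\begin{thm}\label{KL}
The rules (a)--(c) have a unique solution, which they determine recursively. For $\bv,\bw\in\mathcal N^\sigma$, the trace of $\sigma$ on $V(\bw)_\bv$ is $a_{\bv,\bw}(1)$. Consequently
$$
\ch^\sigma V(\bw)=\sum_{\bv\in\mathcal N^\sigma}a_{\bv,\bw}(1)\;e^{\sum_{i,n}(\bw_{i,n}\varpi_i-\bv_{i,n}\alpha_i)}.
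$$
\end{thm}

The proof occupies the rest of the section. We start with uniqueness.

Let $\bw$ be concentrated in one degree and let $\bv\neq0$. Then $C\bv$ has a positive entry just above the top degree of $\bv$, and another just below its bottom degree. So $(\bw-C\bv)_{O,n}<0$ for some $O$ and $n$. For this $O$, only the $E_O(\bu)$ with $\bu<\bv$ contribute to $P_{\bv,\bw}$ in (a). Their coefficients are determined by the $P_{\bu,\bw}$, $\bu<\bv$, because $E_O(\bu)$ is $\mathsf x^\bu$ plus higher terms. Thus (a) determines $P_{\bv,\bw}$ for such $\bw$, and (b) then determines it for all $\bw$.

In (c), the case $\bv=0$ gives $a_{0,\bw}=1$. For $\bv\ne0$, the terms with $0<\bu<\bv$ are known by induction on $\sum\bv_{i,n}$. What remains is $a_{\bv,\bw}+Z_{\bv,\bw}$, or $a_{\bv,\bw}$ alone. A Laurent polynomial has only one decomposition as a symmetric one plus an element of $t^{-1}\C[t^{-1}]$. This proves uniqueness.

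\subl{quiver}
For existence we use the graded quiver varieties $\fM(\bv,\bw)$, $\bv,\bw\in\mathcal N$. They carry tautological bundles $\mathcal V_{i,n}$ and projective morphisms $p:\fM(\bv,\bw)\to\fM_0(\bw)$. Put $\fL(\bv,\bw)=p^{-1}(0)$. The following facts are due to Nakajima (\cite[\S\S3--5, 7, 9, 13, 14]{N1} and \cite[\S\S4--6, 8]{N2}).

\begin{enumerate}
\item[(1)] $\fM(\bv,\bw)$ is empty, or smooth and connected of dimension $d(\bv,\bw;\bv,\bw)$. The bundle $\bigotimes\det\mathcal V_{i,n}$ or its dual is relatively ample for $p$. The homology of $\fL(\bv,\bw)$ is spanned by algebraic cycles.

\item[(2)] A point of $\fL(\bv,\bw)$ is an isomorphism class of spaces $V_{i,n}$ of dimension $\bv_{i,n}$, with maps $V_{i,n+1}\to\C^{\bw_{i,n}}$ and $V_{i,n+1}\to V_{j,n}$ for $j\sim i$, such that each sequence
$$
V_{i,n+1}\xrightarrow{\ \iota\ }\C^{\bw_{i,n}}\oplus\bigoplus_{j\sim i}V_{j,n}\xrightarrow{\ \kappa\ }V_{i,n-1}
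$$
is a complex with $\iota$ injective. Here $\kappa$ vanishes on the first summand and has signs given by an orientation of the diagram.

\item[(3)] Let $\bw=\bw'+\bw''$ satisfy the condition on degrees in (b). Then $\fL(\bv,\bw)$ is partitioned into affine bundles of rank $d(\bv',\bw';\bv'',\bw'')$ over $\fL(\bv',\bw')\times\fL(\bv'',\bw'')$, where $\bv'+\bv''=\bv$. They are the attracting sets of a one-parameter group which rescales the spaces $\C^{\bw''_{i,n}}$.

\item[(4)] $\fM_0(\bw)$ has a stratification indexed by certain $\bu\in\mathcal N$ with $\bw-C\bu\ge0$. The stratum of $\bu=0$ is the point $0$, and $p:\fM(\bu,\bw)\to\fM_0(\bw)$ is an isomorphism over the stratum of $\bu$. Let $IC_\bu$ be the intersection complex of the constant local system on that stratum. For $\mathcal F_\bv=p_*\C[\dim\fM(\bv,\bw)]$ the decomposition theorem takes the form
$$
\mathcal F_\bv\cong\bigoplus_k{}^pH^k(\mathcal F_\bv)[-k],\qquad
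{}^pH^k(\mathcal F_\bv)=\bigoplus_\bu L^k_{\bv,\bu}\otimes IC_\bu.
$$

\item[(5)] There is a homomorphism from $\U_q(L\g)$ to the Ext-algebra of $\bigoplus_\bv\mathcal F_\bv$, depending only on the orientation. Put $L_{\bv,\bu}=\bigoplus_kL^k_{\bv,\bu}$. Then $L_\bu=\bigoplus_\bv L_{\bv,\bu}$ is the simple module $V(\bw-C\bu)$, and $L_{\bv,\bu}$ is its subspace $V(\bw-C\bu)_{\bv-\bu}$.

\item[(6)] For $k>0$ let $h_{i,k}$ be the coefficient of $z^{-k}$ in $\log(K_i^{-1}\psi_i^+(z))$. It acts on $\mathcal F_\bv$ by cup product with a cohomology class. Up to a non-zero factor depending only on $k$, the part of this class of positive degree is
$$
\sum_jC_{ij}(q^k)\sum_n\sum_{l\ge1}q^{nk}k^l\ch_l(\mathcal V_{j,n}).
$$
Here $C_{ii}(z)=z+z^{-1}$, $C_{ij}(z)=b_{ij}$ for $i\neq j$, and $\ch_l$ is the $l$th component of the Chern character.
\end{enumerate}

We orient all edges towards a vertex fixed by $\sigma$. This orientation is $\sigma$-invariant. So for $\bw\in\mathcal N^\sigma$, relabelling the vertices gives an action of $\sigma$ on all these objects. It sends $\fM(\bv,\bw)$ to $\fM(\sigma\bv,\bw)$, and the homomorphism in (5) is equivariant.

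\subl{ab}
For a variety $\mathfrak X$ with an action of $\sigma$, use the weight filtration to define
$$
\mathcal E(\mathfrak X)=\sum_{j,k}(-1)^j\tr\big(\sigma\,|\,\operatorname{gr}_kH^j_c(\mathfrak X)\big)\,t^k.
$$
This is additive over $\sigma$-stable partitions into locally closed sets, and pieces which are moved by $\sigma$ contribute zero. For $\bv,\bw\in\mathcal N^\sigma$ put $P_{\bv,\bw}=\mathcal E(\fL(\bv,\bw))$. By (1), the cohomology of $\fL(\bv,\bw)$ is even and pure, so
\begin{equation}\label{poinc}
P_{\bv,\bw}=\sum_k\tr\big(\sigma\,|\,H^k(\fL(\bv,\bw))\big)\,t^k.
\end{equation}

\begin{lem}
These polynomials satisfy \textup{(a)} and \textup{(b)}.
\end{lem}
\begin{proof}
The one-parameter group in (3) commutes with $\sigma$. Passing to an equivariant affine bundle of rank $k$ multiplies $\mathcal E$ by $t^{2k}$. This gives (b).

For (a) we follow~\cite[\S5]{N2}, treating all vertices of $O$ at once. This is possible because they are pairwise non-adjacent. Let $\fL^O(\bu,\bw)\subset\fL(\bu,\bw)$ be the open set where $\kappa$ is surjective for all $i\in O$ and all $n$. On it, $\ker\kappa/\im\iota$ is a vector bundle $\mathcal Q_{i,n}$ of rank $(\bw-C\bu)_{i,n}$ for $i\in O$. In particular, the set is empty unless these numbers are non-negative.

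Given a point of $\fL(\bv,\bw)$, replace each $V_{i,n}$, $i\in O$, by the image $V'_{i,n}$ of $\kappa$. We get a point of some $\fL^O(\bu,\bw)$. The original point is recovered from the subspaces $\iota(V_{i,n+1})/\iota(V'_{i,n+1})$ of the fibres of $\mathcal Q_{i,n}$, and these subspaces are arbitrary. So $\fL(\bv,\bw)$ is partitioned into products of Grassmann bundles over the $\fL^O(\bu,\bw)$, where $\bv-\bu\ge0$ is supported on $O\times\Z$.

Only $\bu\in\mathcal N^\sigma$ contribute to $\mathcal E$. The compactly supported cohomology of such a bundle is that of the base tensored with the span of the products of Schur classes of the tautological subbundles. The automorphism $\sigma$ permutes these products. It fixes exactly those in which, for each $n$, the same partition is attached to all $i\in O$. Hence
$$
\sum_\bv P_{\bv,\bw}\,\mathsf x^\bv=\sum_\bu\mathcal E(\fL^O(\bu,\bw))\,E_O(\bu).
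$$
Finally, $\fL(0,\bw)$ is a point, so $P_{0,\bw}=1$.
\end{proof}

\subl{lef}
Let $\bu,\bv,\bw\in\mathcal N^\sigma$. The complex $IC_\bu$ has a canonical $\sigma$-equivariant structure coming from the constant sheaf, so $\sigma$ acts on $L^k_{\bv,\bu}$. Put
$$
a^\bu_{\bv,\bw}=\sum_k\tr(\sigma\,|\,L^k_{\bv,\bu})\,t^k,\qquad a_{\bv,\bw}=a^0_{\bv,\bw}.
$$
To compare these polynomials for different $\bw$, we read the grading from the Jordan form of the action of $\U^0$. An idea of this kind, for standard modules, appears in~\cite{Z}.

\begin{lem}
If $\bu$ labels a stratum, then $a^\bu_{\bv,\bw}=a_{\bv-\bu,\bw-C\bu}$ for $\bu\le\bv$, and $a^\bu_{\bv,\bw}=0$ otherwise. Moreover, $a_{\bv,\bw}(t)=a_{\bv,\bw}(t^{-1})$ and $a_{\bv,\bw}(1)=\tr(\sigma\,|\,V(\bw)_\bv)$.
\end{lem}
\begin{proof}
The action of $\sigma$ on $L_\bu$ is compatible with its action on $\U_q(L\g)$. It is trivial on the highest weight line $L_{\bu,\bu}$, since $p$ is an isomorphism over the stratum of $\bu$. So it is the action on $V(\bw-C\bu)$ defined in~\ref{state}. Together with (5), this proves the last assertion and the vanishing.

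Let $N$ be the operator of degree $2$ on $L_{\bv,\bu}$ given by $\sum_{j,n}\ch_1(\mathcal V_{j,n})$. It commutes with $\sigma$. We claim that it is determined by the module structure of $L_\bu$, by a rule independent of $\bu$ and $\bw$.

Indeed, the class in (6) acts as the nilpotent part of $h_{i,k}$. The matrix $(C_{ij}(q^k))$ is invertible, because the eigenvalues of the adjacency matrix of a Dynkin diagram have the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. The functions $k\mapsto q^{nk}k^l$ are linearly independent. So the action of each $\ch_l(\mathcal V_{j,n})$, $l\ge1$, is recovered from that of the $h_{i,k}$. This proves the claim.

By (1) and the relative hard Lefschetz theorem~\cite[6.2.10]{BBD}, the map $N^k:L^{-k}_{\bv,\bu}\to L^k_{\bv,\bu}$ is bijective for all $k\ge0$. The Lefschetz decomposition then gives
$$
a^\bu_{\bv,\bw}=\sum_{k\ge0}\tr\Big(\sigma\,\Big|\,\frac{\ker N\cap\im N^k}{\ker N\cap\im N^{k+1}}\Big)\,(t^{-k}+t^{2-k}+\dots+t^k).
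$$
This is symmetric in $t$ and $t^{-1}$. It depends only on the module $V(\bw-C\bu)$ and its subspace $V(\bw-C\bu)_{\bv-\bu}$, so it equals $a_{\bv-\bu,\bw-C\bu}$.
\end{proof}

\subl{fin}
It remains to verify (c). Put $Z_{\bu,\bw}=\sum_j\tr(\sigma\,|\,\mathcal H^j(IC_\bu)_0)\,t^j$, and $Z_{\bu,\bw}=0$ if $\bu$ labels no stratum. Then $Z_{0,\bw}=1$. For $\bu\ne0$, the support condition for intersection complexes gives $Z_{\bu,\bw}\in t^{-1}\C[t^{-1}]$.

The stalk of $\mathcal F_\bv$ at $0$ is the cohomology of $\fL(\bv,\bw)$ shifted by $d(\bv,\bw;\bv,\bw)$. Its perverse filtration is $\sigma$-stable. By (4), the associated graded space in degree $j$ is
$$
\bigoplus_{k,\bu}L^k_{\bv,\bu}\otimes\mathcal H^{j-k}(IC_\bu)_0.
$$
The summands with $\sigma\bu\neq\bu$ are moved by $\sigma$ and do not contribute to its trace. Now~\eqref{poinc} and Lemma~\ref{lef} give (c) and the trace on $V(\bw)_\bv$. Since $\sigma$ maps $V(\bw)_\bv$ to $V(\bw)_{\sigma\bv}$, the formula for $\ch^\sigma V(\bw)$ follows. This proves Theorem~\ref{KL}. \qed

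\end{document}
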